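# An exact and asymptotically minimax test for cross-sectional dependence of high-dimensional panel data with stationary errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test cross-sectional independence in a panel regression with $N$ units and $T$ periods, where each unit has its own regressors and its own unknown error process. We construct one test with three properties. First, it has exact size in finite samples whenever each error process is stationary. No normality, moment, mixing or homogeneity condition is needed. Second, for Gaussian errors with unknown unit-specific autoregressive dynamics, it attains the exact minimax power against alternatives separated in Frobenius norm, with no relation between $N$ and $T$. Third, in the same model it attains the sharp detection boundary for sparse alternatives whenever $\log N=o(T)$. Both benchmarks are those of an oracle who observes the innovations, so the $N$ unknown spectral densities cost nothing asymptotically. The proofs rest on a centering over time shifts, which makes any pairwise statistic exactly degenerate, and on a moment inequality for degenerate kernels of dependent Gaussian vectors.

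**Keywords:** panel data models, cross-sectional dependence, serial dependence, exact test, minimax power, higher criticism, max-sum test.

## 1. Introduction

We consider the panel regression
$$y_{it}=x_{it}'\beta_i+\epsilon_{it},\qquad 1\le i\le N,\quad 1\le t\le T, \tag{1}$$
where $x_{it}\in\mathbb R^p$ is non-random and the slopes vary with $i$. The question is whether the error processes of the $N$ units are independent.

The standard tests use the sample correlations $\hat\rho_{ij}$ of least squares residuals. Breusch and Pagan [4] proposed the sum $\sum_{i<j}T\hat\rho_{ij}^2$, and Pesaran, Ullah and Yamagata [22] adjusted it for large $N$. Feng, Jiang, Liu and Xiong [8] proved its central limit theorem and its asymptotic independence from $\max_{i<j}|\hat\rho_{ij}|$. They combined the two into a max-sum test, intended for use when the sparsity of the dependence is unknown. Their theory for this test needs errors that are Gaussian and independent over time, and it needs $N=o(T^2)$. They ask whether normality and the growth condition can be removed.

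Serial dependence is a more serious obstacle. For independent AR(1) errors with coefficients $\phi_i$ and $\phi_j$, the limiting mean of $T\hat\rho_{ij}^2$ is $(1+\phi_i\phi_j)/(1-\phi_i\phi_j)$ rather than one. The sum has about $N^2/2$ terms and is judged on the scale $N$. A correction must therefore be accurate to $o(1/N)$ per pair on average, although the dynamics of each unit are estimated from only $T$ observations.

Existing results restrict the problem in various ways.

- Baltagi, Kao and Peng [2] use the sum of the unsquared correlations, in which opposite signs cancel.
- Wang, Liu, Feng and Ma [24] combine that sum with a maximum. They assume a temporal covariance common to all units and $N\asymp T$.
- Hounyo, Kao and Kim [12] treat the sum of squares for Gaussian panels with a common temporal covariance and $N\asymp T$. Their theory takes the spectral moments as known.
- Loubaton, Rosuel and Vallet [18] allow different spectral densities, for complex Gaussian series with $N=O(T^a)$, $a<1$.

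Optimality has mainly been studied for observations that are independent over time. Cai and Ma [5] and Leung and Shao [17] obtain the rate $\sqrt{N/T}$ in Frobenius norm when $N/T$ is bounded. Chen, Qiu and Zhang [6] obtain a sparse detection boundary of the kind found by Ingster [13] and Donoho and Jin [7].

In this paper we show that validity under arbitrary stationary errors and sharp optimality can be achieved by the same test. Its size is exact (Theorem 1). In Gaussian panels with unknown heterogeneous dynamics, it matches an oracle against both dense and sparse alternatives (Theorems 2 and 3). It also detects a range of alternatives against which the max-sum test has no asymptotic power (Remark 4).

## 2. The proposed test

### 2.1. Problem description

Write $\epsilon_i=(\epsilon_{it})_{t\in\mathbb Z}$. The null hypothesis is
$$H_0:\ \epsilon_1,\dots,\epsilon_N\ \text{are independent, and each is strictly stationary}. \tag{2}$$
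The $N$ laws may all be different.

Power is studied in the following model. Let $(\eta_{1t},\dots,\eta_{Nt})'$, $t\in\mathbb Z$, be i.i.d. $N_N(0,R)$, where $R=(\rho_{ij})$ is any correlation matrix. Let $\epsilon_i$ be the stationary solution of
$$\sum_{k\ge0}a_{ik}\epsilon_{i,t-k}=\sigma_i\eta_{it},\qquad a_{i0}=1,\quad\sigma_i>0, \tag{3}$$
where, for a constant $M$,
$$\sum_{k\ge1}k|a_{ik}|\le M,\qquad \inf_{|z|\le1}\Big|\sum_{k\ge0}a_{ik}z^k\Big|\ge\frac1M. \tag{4}$$
This includes causal and invertible ARMA processes. The test uses no knowledge of $a_{ik}$, $\sigma_i$ or $M$.

### 2.2. Test statistics

Fix a level $\alpha\in(0,1)$ and integers $\ell\ge2$ and $B\ge2/\alpha$. Set
$$H=B\ell^2,\qquad n=T-2H,\qquad m=n-\ell,\qquad \lambda=2\sqrt{(\log N)/m},$$
and assume $N\ge2$ and $m\ge1$.

*Step 1: prewhitened windows.* For an offset $0\le u\le2H$, let $y_i^u=(y_{i,u+1},\dots,y_{i,u+n})'$. Define $\epsilon_i^u$ and the $n\times p$ matrix $x_i^u$ likewise. Let $P_i$ project onto the orthogonal complement of all columns of $x_i^0,\dots,x_i^{2H}$.

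For $v\in\mathbb R^n$ put $J_kv=(v_{\ell+1-k},\dots,v_{n-k})'$. Let $\mathcal W(v)$ be the least squares residual of $J_0v$ on $J_1v,\dots,J_\ell v$, scaled to unit length. A zero residual is left as zero. Define
$$e_i^u=\mathcal W(P_iy_i^u),\qquad \hat\rho_{ij}(u,v)=(e_i^u)'e_j^v .$$

*Step 2: shifted copies.* Draw $g_1,\dots,g_N$ uniformly from $\{0,\dots,\ell-1\}$ and $U$ uniformly from $\{1,\dots,B\}$, independently of each other and of the data. Let $\mathcal E$ be the set of pairs $i<j$ with $g_i\ne g_j$. In copy $b\in\{1,\dots,B\}$, unit $i$ has offset
$$o_i(b)=H+(b-U)g_i\ell .$$
Copy $U$ is aligned in time. In every other copy, each pair in $\mathcal E$ is misaligned by at least $\ell$ periods.

*Step 3: centering over shifts.* For $0\le u,v<\ell$, let $c_{uu}=1/\ell$ and $c_{uv}=-1/(\ell(\ell-1))$ if $u\ne v$. Every row and column of $(c_{uv})$ sums to zero, and $\sum|c_{uv}|=2$. For an even function $f$, define
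$$D_{ij}^b(f)=\sum_{u,v=0}^{\ell-1}c_{uv}f\big(\hat\rho_{ij}(o_i(b)+u,\,o_j(b)+v)\big),\qquad Y_b(f)=\sum_{(i,j)\in\mathcal E}D_{ij}^b(f). \tag{5}$$
With $f_0(x)=mx^2$ and $f_k(x)=I(|x|>\lambda\sqrt{k/\ell})$ for $k\ge1$, the statistics are
$$
\begin{aligned}
\text{sum:}\quad &S_b=Y_b(f_0),\\
\text{higher criticism:}\quad &K_b=\max_{1\le k\le\ell}N^{k/\ell}\,Y_b(f_k),\\
\text{max:}\quad &L_b=\max_{(i,j)\in\mathcal E}|\hat\rho_{ij}(o_i(b),o_j(b))|.
\end{aligned}
$$

*Step 4: decision.* Form a set $\mathcal D$ of $\lfloor\alpha B\rfloor$ copies. Include the copy with the largest $K_b$ and the copy with the largest $L_b$. Fill the remaining places in decreasing order of $S_b$. Ties go to the smaller index. Reject $H_0$ if $U\in\mathcal D$.

### 2.3. Contributions

Several ingredients come from earlier work. Harris [9] and Yuan and Shou [25] give conservative time-shift tests for two series. Placing the observed data at a random position among its copies is the device of Besag and Clifford [3]; see also [23]. Prewhitening before testing independence goes back to Haugh [10] and Hong [11]. The statistic $K_b$ is a form of higher criticism [7].

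Our main contribution is the proof that an exact test of this kind is efficient, however large $N$ is in the dense case. Two ideas make this possible. First, stationarity makes the kernel (5) exactly degenerate under $H_0$, whatever errors were made in prewhitening. Second, Proposition 1 bounds sums of such kernels under every correlation matrix $R$. As a result, an approximation error of $o(1)$ for each pair suffices, instead of $o(1/N)$.

## 3. Theoretical results

The proofs are given in Section 5.

### 3.1. The size of the test

**Theorem 1.** *Under (2), for any regressors, the test rejects with probability exactly $\lfloor\alpha B\rfloor/B$.*

**Remark 1.** The errors may have infinite mean, long memory or conditional heteroskedasticity, and they need not be ergodic. Unit root errors with stationary increments are covered after differencing. Some assumption over time is unavoidable. A deterministic array has independent rows, so a test valid for all arrays with independent rows has power at most $\alpha$.

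### 3.2. The power against dense alternatives

From now on, $p$, $M$ and $\alpha$ are fixed, and limits are taken along arbitrary sequences with
$$N,T,\ell,B\to\infty,\qquad \max(\ell,B)\le\log\min(N,T). \tag{6}$$
The regressors, the filters and $R$ may change freely along the sequence, so the results are uniform in them. Let $z_\alpha=\Phi^{-1}(1-\alpha)$ and
$$\tau(R)=\frac TN\sum_{i<j}\rho_{ij}^2=\frac{T}{2N}\|R-I\|_F^2 .$$

An *oracle test* observes the scaled innovations $\sigma_i\eta_{it}$ for $1\le t\le T$. These form $T$ i.i.d. $N_N(0,\Sigma)$ vectors, where $\Sigma$ has correlation matrix $R$. The oracle needs level $\alpha$ only at $\Sigma=I$.

**Theorem 2.** *(i) Assume (3), (4) and (6). Then*
$$\liminf\big\{P(\text{reject})-\Phi(\tau(R)-z_\alpha)\big\}\ge0 .$$
*If $\tau(R)\to\tau_0<\infty$, then also $S_U/N\to N(\tau_0,1)$ in distribution.*

*(ii) For each $\tau_0>0$ and all oracle tests $\phi$, as $N,T\to\infty$,*
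$$\limsup\ \inf_{\Sigma:\ \tau(R)\ge\tau_0}E_\Sigma\,\phi\le\Phi(\tau_0-z_\alpha).$$

White noise satisfies (4), so part (ii) also bounds every test based on the panel. Hence $\Phi(\tau_0-z_\alpha)$ is the exact asymptotic minimax power, and our test attains it for all $\tau_0$ at once.

**Remark 2.** Theorem 2 has no condition linking $N$ and $T$; for instance, $N$ may exceed $e^T$. It also has no condition on the eigenvalues of $R$, so factor alternatives of any strength are included.

### 3.3. The power against sparse alternatives

For $0\le\gamma<1$ and $r>0$, let $\mathcal R(\gamma,r)$ consist of the correlation matrices with at least $N^\gamma$ pairs $i<j$ satisfying $T\rho_{ij}^2\ge4r\log N$. The positions and signs of these entries are unrestricted, and so are the other entries. Define
$$r^*(\gamma)=\begin{cases}(1-\sqrt{\gamma/2}\,)^2,&0\le\gamma\le1/2,\\(1-\gamma)/2,&1/2<\gamma<1.\end{cases}$$
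This is the boundary of [7, 13] for $N^2/2$ coordinates.

**Theorem 3.** *(i) Assume (3), (4), (6) and $\ell^4\log N=o(T)$. If $r>r^*(\gamma)$ and $R\in\mathcal R(\gamma,r)$, then $P(\text{reject})\to1$.*

*(ii) If $r<r^*(\gamma)$, $N\to\infty$ and $\log N=o(T)$, then all oracle tests satisfy*
$$\limsup\inf_{R\in\mathcal R(\gamma,r)}E_R\,\phi\le\alpha.$$

Whenever $N\to\infty$ and $\log N=o(T)$, the choice $\ell=B=\lfloor\log\min(N,T/\log N)\rfloor$ meets the conditions of both theorems.

**Remark 3.** The external randomization can be removed. Fix $\delta\in(0,1)$, run the test at level $(1-\delta)\alpha$, and let $\bar\phi$ be its rejection probability given the data. Reject when $\bar\phi\ge1-\delta$. By Markov's inequality this rule has level at most $\alpha$ under (2). It inherits Theorem 3(i). It also satisfies the power bound of Theorem 2(i) with $(1-\delta)\alpha$ in place of $\alpha$; see Section 5.2.5.

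**Remark 4.** The max-sum test of [8] misses the boundary even for Gaussian white noise with $p=0$ and $N=o(T^2)$. Take $\gamma>1/2$ and $r^*(\gamma)<r<(1-\sqrt{\gamma/2})^2$. Let $R$ consist of $\lceil N^\gamma\rceil$ disjoint pairs with $T\rho^2=4r\log N$.

Replacing one member of each pair by fresh noise gives a null sample and changes $O(N^{1+\gamma})$ sample correlations. For independent units, the terms $T\hat\rho_{ij}^2-1$ are orthogonal unless they join the same two blocks of $R$. The sum therefore changes by $O_P(N^{(1+\gamma)/2}+N^\gamma\log N)=o_P(N)$. By the null tail estimate in [8] and Lemma 2 below, some changed correlation exceeds the critical value of the maximum with probability $O(N^{\gamma-1})+N^{\gamma-2(1-\sqrt r)^2+o(1)}\to0$. So the power of the max-sum test tends to $\alpha$, while ours tends to one.

## 4. Concluding remarks

1. Theorem 1 holds for any map $\mathcal W$ and any statistics computed from the copies. The efficiency results are proved only for the Gaussian model (3). The power envelope for non-Gaussian innovations is not treated here.

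2. We remove the restrictions in [8] by changing the statistic and its calibration. We make no claim about the limit of the uncorrected Breusch–Pagan sum.

3. Condition (6) is chosen for simple proofs. The windows lose $2H+\ell$ periods, and the projection removes up to $p(2H+1)$ dimensions. These losses can matter in short panels, and we have not studied finite-sample power numerically.

4. Observed common factors can be included among the regressors. An exact and efficient test in the presence of latent factors is a natural next problem.

## 5. Proof

### 5.1. The proof of Theorem 1

Since $P_ix_i^u=0$, we have
$$e_i^u=\mathcal W(P_i\epsilon_i^u), \tag{7}$$
and the map applied to $\epsilon_i^u$ does not depend on $u$.

Fix $g=(g_1,\dots,g_N)$. The offsets used for unit $i$ are the numbers $H+bg_i\ell+u$, for $1\le b\le B$ and $0\le u<\ell$, all translated by $-Ug_i\ell$. They lie in $[0,2H]$. By stationarity, the joint law of the corresponding windows is the same for every value of $U$. By independence, this remains true jointly over all units.

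Thus, given $g$, the array $(S_b,K_b,L_b)_{b\le B}$ is independent of $U$, and so is $\mathcal D$. Therefore $P(U\in\mathcal D)=\lfloor\alpha B\rfloor/B$. $\square$

### 5.2. The proof of Theorem 2(i)

We first prove the moment inequality and analyze one prewhitened pair. We then replace $S_b$ by a polynomial in the innovations and find the limit of that polynomial.

#### 5.2.1. Prelude 1: degenerate kernels of dependent Gaussian vectors

Let $X_1,\dots,X_N$ be jointly Gaussian vectors, each standard normal and of any finite dimension. Let $w_{ij}=w_{ji}\ge\|\mathrm{Cov}(X_i,X_j)\|_F^2$ for $i\ne j$. The symbols $E_0$ and $\|\cdot\|_q$ refer to the law under which the $X_i$ are independent, and $E$ refers to their actual law.

Call a kernel $h_{ij}=h_{ij}(X_i,X_j)$ *admissible* if it is even in each argument and
$$E_0(h_{ij}\mid X_i)=E_0(h_{ij}\mid X_j)=0 .$$

**Lemma 1.** *For each $q>2$ there are constants $c_q,C_q>0$ with the following property. Suppose the kernels below are admissible with $\|\cdot\|_q\le1$, and $w_{ab}\le c_q$ for all indices involved. Then*
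$$Eh_{12}^2\le C_q,\qquad |Eh_{12}h_{13}|\le C_q(w_{23}+w_{12}w_{13}),$$
$$|Eh_{12}h_{34}|\le C_q\sum(w_{ab}w_{cd}+w_{ab}w_{ac}w_{ad}),$$
*where the sum is over all orderings $(a,b,c,d)$ of $1,2,3,4$.*

**Proof.** Let $F$ be the product of the two kernels, so $\|F\|_{q/2}\le1$. For complex variables $z=(z_{ab})_{a<b}$, let $A(z)$ be the symmetric block matrix with zero diagonal blocks and $(a,b)$ block $z_{ab}\mathrm{Cov}(X_a,X_b)/\sqrt{w_{ab}}$. Here $0/0=0$. Put $G=A(I+A)^{-1}$ and
$$\Lambda_z(x)=\exp\{-\tfrac12\mathrm{tr}\log(I+A)+\tfrac12x'Gx\}.$$
At $z_{ab}=\sqrt{w_{ab}}$, this is the density of the actual law with respect to the independent one.

If all $|z_{ab}|\le\delta$, then $\|A\|_F\le4\delta$ and $\mathrm{tr}A=0$. Hence $\mathrm{tr}\log(I+A)$, $\mathrm{tr}\,G$ and $\|G\|_F$ are $O(\delta)$, uniformly in the dimensions. With $q'=q/(q-2)$,
$$E_0\exp(\tfrac{q'}2X'(\mathrm{Re}\,G)X)=\det(I-q'\mathrm{Re}\,G)^{-1/2}.$$
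So $\|\Lambda_z\|_{q'}\le2$ if $\delta=\delta(q)$ is small. By Hölder's inequality, $\psi(z)=E_0(F\Lambda_z)$ is holomorphic and bounded by 2 on this polydisc. Take $c_q=\delta^2/4$. The first bound follows.

By Cauchy's estimates, the coefficient of a monomial of degree $k$ in $\psi$ is at most $2\delta^{-k}$. Hence, for $|z_{ab}|\le\delta/2$, the terms divisible by a given monomial $z^\mu$ of degree at most 6 have absolute sum at most $C_q|z^\mu|$.

Regard each monomial as a multigraph on the indices. Because $F$ is even in $X_a$, changing the signs of all variables incident to $a$ leaves $\psi$ unchanged. So every degree is even, and the multigraph is an edge-disjoint union of cycles, where a double edge counts as a cycle. If $a$ occurs in only one kernel, then $\psi=0$ when all variables incident to $a$ vanish. So every such vertex lies on a cycle.

For $h_{12}h_{13}$, the multigraph must contain the double edge $23$, or the double edges $12$ and $13$, or the triangle. Since $\sqrt{w_{12}w_{13}w_{23}}\le w_{23}+w_{12}w_{13}$, the second bound follows.

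For $h_{12}h_{34}$, note that two different triangles on four vertices contain a four-cycle. The multigraph therefore contains one of the following:

- two disjoint double edges;
- three double edges joining one vertex to the other three;
- a four-cycle;
- a triangle together with a double edge to the fourth vertex.

The last two cases reduce to the first two, because
$$\sqrt{w_{ab}w_{bc}w_{cd}w_{da}}\le w_{ab}w_{cd}+w_{bc}w_{da},\qquad w_{ad}\sqrt{w_{ab}w_{ac}w_{bc}}\le w_{ad}(w_{bc}+w_{ab}w_{ac}).\qquad\square$$

Call a pair *light* if $w_{ij}\le c_q$, and *heavy* otherwise.

**Proposition 1.** *Let $q>2$, and let $\mathcal A$ be a set of light pairs with admissible kernels. There is a constant $C_q$, depending only on $q$, such that*
$$E\Big|\sum_{(i,j)\in\mathcal A}h_{ij}\Big|\le C_q\Big(N+\sum_{i<j}w_{ij}\Big)\max_{\mathcal A}\|h_{ij}\|_q .$$
*No assumption is made on the pairs outside $\mathcal A$.*

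**Proof.** Assume the maximum is one. Put $V=N+\sum_{i<j}w_{ij}$ and $W_i=\sum_{j\ne i}w_{ij}$. Let $d_i$ be one plus the number of heavy pairs containing $i$. Then $\sum W_i\le2V$ and $\sum d_i\le CV$.

We first build a random set $\mathcal I$ of indices containing no heavy pair, by the marking rule of Luby [19]. Mark each $i$ with probability $1/(4d_i)$, independently of everything else. Keep a marked $i$ unless it forms a heavy pair with a marked $k$ having $d_k\ge d_i$. Such a $k$ exists with probability at most $1/4$. Consequently, for every light pair $(i,j)$ and every set $J$,
$$P(i\in\mathcal I)\ge\frac1{8d_i},\qquad P(i,j\in\mathcal I)\ge\frac1{32d_id_j},\qquad P(J\subset\mathcal I)\le\prod_{i\in J}\frac1{d_i}. \tag{8}$$

Call $i$ a *hub* if $W_i>\sqrt V$. Let $F_0$ be the sum of $h_e$ over the pairs $e\in\mathcal A$ containing no hub. It is the average over $\mathcal I$ of $\sum h_eI(e\subset\mathcal I)/P(e\subset\mathcal I)$. By Jensen's inequality,
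$$EF_0^2\le\sum_{e,e'}\frac{P(e\cup e'\subset\mathcal I)}{P(e\subset\mathcal I)P(e'\subset\mathcal I)}\,|Eh_eh_{e'}| .$$
The ratio vanishes if $e\cup e'$ contains a heavy pair, so Lemma 1 applies to every remaining term. By (8), the ratio is at most $C\prod_{i\in e\cap e'}d_i$. Hence
$$EF_0^2\le C\Big\{\sum_{i,j}d_id_j+\sum_{i\text{ not a hub}}d_i(V+W_i^2)+V^2+\sum_{i\text{ not a hub}}W_i^3\Big\}\le CV^2 .$$

Assign each remaining pair to one of its hubs, and let $F_i$ be the sum assigned to hub $i$. Apply the same argument with weights $I(j\in\mathcal I)/P(j\in\mathcal I)$ on $h_{ij}$. This gives
$$EF_i^2\le C\Big\{\sum_jd_j+\sum_{j\ne k}(w_{jk}+w_{ij}w_{ik})\Big\}\le C(V+W_i^2)\le CW_i^2 .$$
Thus $\sum_iE|F_i|\le CV$, which completes the proof. $\square$

#### 5.2.2. Prelude 2: one prewhitened pair

We now work in model (3). By scale invariance we take $\sigma_i=1$. Constants may depend on $p$ and $M$, and statements hold far enough along the sequence (6).

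A *linear statistic* of unit $i$ is a vector $m^{-1/2}A\eta_i\in\mathbb R^m$, where $\eta_i=(\eta_{it})_{t\in\mathbb Z}$ and $A$ is non-random. Its *size* is the operator norm of $A$, and its *rank* is the rank of $A$.

**Lemma 2.** *(i) Let $\mathbf a$ and $\mathbf b$ be linear statistics of units $i$ and $j$, possibly the same unit. Suppose both have size at most one and $\mathbf a$ has rank at most $\nu$. Then $|E\mathbf a'\mathbf b|\le|\rho_{ij}|\nu/m$, and for $x>0$,*
$$P\big(|\mathbf a'\mathbf b-E\mathbf a'\mathbf b|>C(\sqrt{\nu x}+x)/m\big)\le2e^{-x}.$$

*(ii) Let $G=\sum\mu_k(Z_k^2-1)$ with i.i.d. standard normal $Z_k$, $|\mu_k|\le C/m$ and $m\,\mathrm{Var}(G)\to v>0$. If $\log N=o(m)$, then $P(G>a\lambda)=N^{-2a^2/v+o(1)}$ for each $a>0$.*

**Proof.** If $|\mu_k|\le C/m$ and $|t|\le cm$ with $c$ small, then
$$\log Ee^{tG}=\tfrac12t^2\mathrm{Var}(G)\{1+O(|t|/m)\}.$$
Part (ii) follows from the Gärtner–Ellis theorem at speed $\log N$. In (i), write $A_1,A_2$ for the two matrices. The mean is $\rho_{ij}\mathrm{tr}(A_1A_2')/m$. The centered variable has the form $G$ with at most $2\nu$ nonzero coefficients, so Chernoff's bound applies. $\square$

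Define
$$\mathbf z_i^u=m^{-1/2}(\eta_{i,u+\ell+1},\dots,\eta_{i,u+n})',\qquad \tilde\rho_{ij}(u,v)=(\mathbf z_i^u)'\mathbf z_j^v,\qquad w_{ij}=2T\rho_{ij}^2 .$$
The variable $\tilde\rho_{ij}(u,v)$ has mean $\rho_{ij}I(u=v)$ and variance $\{1+\rho_{ij}^2I(u=v)\}/m$.

**Lemma 3.** *For $i\ne j$, all offsets $u,v$, and $1\le x\le T/\ell^4$,*
$$P\Big(|\hat\rho_{ij}(u,v)-\tilde\rho_{ij}(u,v)|>C\ell^{-1/2}\big(|\rho_{ij}|+\sqrt{x/T}\big)\Big)\le C\ell^2e^{-x}. \tag{9}$$
*Moreover,*
$$\big(E|\sqrt m\{\hat\rho_{ij}(u,v)-\tilde\rho_{ij}(u,v)\}|^8\big)^{1/8}\le C\ell^{-1/3}\sqrt{1+w_{ij}}. \tag{10}$$

**Proof.** Put $s=\sqrt{x/T}\le\ell^{-2}$ and $\nu=p(2H+1)$. By (6), $\nu/m\le\ell^{-4}$. For one unit and offset, suppress the unit index and set $\mathbf v_k=m^{-1/2}J_kP\epsilon^u$. By (3),
$$\sum_{k=0}^\ell a_k\mathbf v_k=\mathbf z+\mathbf d+\mathbf f .$$
Here $\mathbf d$ has entries $-m^{-1/2}\sum_{k>\ell}a_k\epsilon_{t-k}$ for $u+\ell<t\le u+n$, and
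$$\mathbf f=-m^{-1/2}\sum_{k\le\ell}a_kJ_k(I-P)\epsilon^u.$$

By (4), all these vectors are linear statistics of size $O(1)$, and $\mathbf d$ has size $O(1/\ell)$. The vectors $\mathbf f$ and $\mathbf v_k-m^{-1/2}J_k\epsilon^u$ have rank at most $\nu$. Apply Lemma 2(i) to the $O(\ell^2)$ inner products among these vectors for the two units. The following bounds then hold outside an event of probability $C\ell^2e^{-x}$.

Within a unit, $\|\mathbf z\|=1+O(\ell^{-2})$ and $\|\mathbf d+\mathbf f\|=O(1/\ell)$. For $k,l\ge1$,
$$\mathbf v_k'\mathbf z=O(\ell^{-2}),\qquad \mathbf v_k'\mathbf v_l=\mathrm{Cov}(\epsilon_k,\epsilon_l)+O(\ell^{-2}).$$
The first relation uses that $\epsilon_{t-k}$ is uncorrelated with $\eta_t$. The Gram matrix of $\mathbf v_1,\dots,\mathbf v_\ell$ thus has smallest eigenvalue at least $(1+M)^{-2}-O(1/\ell)$.

It follows that the projection of $\mathbf z+\mathbf d+\mathbf f$ on their span has length $O(1/\ell)$. It equals $\sum_{k\ge1}\theta_k\mathbf v_k$ with $\sum|\theta_k|=O(\ell^{-1/2})$. The least squares residual of $\mathbf v_0$ is therefore
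$$\mathbf r=\mathbf z+\mathbf d+\mathbf f-\sum_{k=1}^\ell\theta_k\mathbf v_k,\qquad \|\mathbf r\|=1+O(1/\ell).$$

Between the two units, each inner product is $O(|\rho_{ij}|+s)$. It gains a factor $1/\ell$ if it involves $\mathbf d$ or $\mathbf f$. Expanding $\mathbf r_i'\mathbf r_j/(\|\mathbf r_i\|\|\mathbf r_j\|)$ gives (9).

Integrating (9) up to $x=T/\ell^4$ contributes $C\ell^{-1/2}(\sqrt{w_{ij}}+\sqrt{\log\ell})$ to the left side of (10). Since $|\hat\rho_{ij}|\le1$ and $\tilde\rho_{ij}$ has bounded moments, the remaining tail contributes at most $CT^4\ell\exp(-T/(2\ell^4))$ to the eighth moment. This is negligible by (6). $\square$

To apply Proposition 1, let $X_i$ be an orthonormal basis of the linear span of $\{\epsilon_{it},\eta_{it}:1\le t\le T\}$. Its dimension is at most $2T$, and $\mathrm{Cov}(X_i,X_j)$ has operator norm at most $|\rho_{ij}|$. So the numbers $w_{ij}$ above qualify. Writing $\tau=\tau(R)$, we have $\sum_{i<j}w_{ij}=2N\tau$.

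**Lemma 4.** *Given $(g,U)$, each kernel $D_{ij}^b(f_k)$, $0\le k\le\ell$, is admissible.*

**Proof.** The map $\mathcal W$ is odd and $f_k$ is even, so the kernel is even in each argument. By (7) and stationarity, the law of $e_j^v$ does not depend on $v$. Hence $E_0\{f_k(\hat\rho_{ij}(u,v))\mid X_i\}$ does not depend on $v$. The rows of $(c_{uv})$ sum to zero, so $E_0\{D^b_{ij}(f_k)\mid X_i\}=0$. The other condition is symmetric. $\square$

#### 5.2.3. Intermezzo 1: replacing the sum by a polynomial

Each pair is missing from $\mathcal E$ with probability $1/\ell$. By Markov's inequality, with probability tending to one, the missing pairs account for at most a fraction $\ell^{-1/2}$ of all pairs and of $\sum\rho_{ij}^2$. We fix such a $g$ and fix $U$. All estimates below are uniform in these choices and in $b$.

Define
$$Q_{ij}(u,v)=\frac2m\sum_{\ell<s<t\le n}\eta_{i,u+s}\,\eta_{i,u+t}\,\eta_{j,v+s}\,\eta_{j,v+t},\qquad Q_b(\eta)=\sum_{(i,j)\in\mathcal E}Q_{ij}(o_i(b),o_j(b)).$$
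The kernel $Q_{ij}(u,v)$ is admissible, and
$$m\tilde\rho_{ij}(u,v)^2=Q_{ij}(u,v)+\frac1m\sum_{\ell<s\le n}\eta_{i,u+s}^2\eta_{j,v+s}^2 . \tag{11}$$

**Lemma 5.** $E|S_b-Q_b(\eta)|=o(N(1+\tau))$.

**Proof.** Write $o_i=o_i(b)$, and let $h_{ij}=D_{ij}^b(f_0)-Q_{ij}(o_i,o_j)$. This kernel is admissible. We first show that
$$\|h_{ij}\|_4\le C\ell^{-1/3}. \tag{12}$$
By (10) with $\rho_{ij}=0$, replacing $\hat\rho$ by $\tilde\rho$ costs $O(\ell^{-1/3})$. What remains is a Gaussian polynomial of degree four. By hypercontractivity [14], it suffices to bound its $L^2$ norm. There are three contributions.

- The last term of (11) equals $1$ up to an $L^2$ error $O(m^{-1/2})$. The constant cancels because $\sum c_{uv}=0$.
- The difference $Q_{ij}(o_i+u,o_j+u)-Q_{ij}(o_i,o_j)$ consists of at most $2\ell m$ orthogonal monomials. Its norm is $O(\sqrt{\ell/m})$.
- Group the terms $c_{uv}Q_{ij}(o_i+u,o_j+v)$ with $u\ne v$ by the value of $u-v$. This gives fewer than $2\ell$ orthogonal groups, each of norm $O(1/\ell)$.

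This proves (12). By Proposition 1 with $q=4$, the light pairs contribute $O(\ell^{-1/3}N(1+\tau))$. It remains to show that $E|h_{ij}|=o(w_{ij})$ uniformly over heavy pairs.

Suppose first that $c_4<w_{ij}\le\frac16\log\ell$. Let $r_k$ be the canonical correlations of $X_i$ and $X_j$. Their likelihood ratio with respect to independence has second moment $\prod(1-r_k^2)^{-1}\le e^{2w_{ij}}$. By Cauchy–Schwarz and (12), $E|h_{ij}|\le C\ell^{-1/6}=o(w_{ij})$.

Suppose next that $w_{ij}>\frac16\log\ell$. By (10) and (11), both $m\hat\rho_{ij}(u,v)^2$ and $Q_{ij}(u,v)$ differ from $m\rho_{ij}^2I(u=v)$ by at most
$$C\ell^{-1/3}(1+w_{ij})+C\sqrt{1+w_{ij}}=o(w_{ij})$$
in $L^1$. The main terms cancel in $h_{ij}$, because $\sum c_{uv}I(o_i+u=o_j+v)=I(o_i=o_j)$. $\square$

#### 5.2.4. Intermezzo 2: the limit of the polynomial

Write $(\eta_{it})_i=R^{1/2}(\xi_{it})_i$, where the $\xi_{it}$ are i.i.d. standard normal. A coupling of this kind, and the parity argument used in Lemma 1, also appear in [12].

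**Lemma 6.** $E|Q_b(\eta)-N\tau I(b=U)-Q_b(\xi)|=o(N(1+\tau))$.

**Proof.** Expand each monomial of $Q_b(\eta)$ into Wick products [14] of orders zero, two and four.

*Order zero.* The mean is $(m-1)\sum_{\mathcal E}\rho_{ij}^2=N\tau(1+o(1))$ if $b=U$. It is zero otherwise, since the four factors cannot be matched in time when $o_i\ne o_j$.

*Order two.* Each pair $(i,j)$ contributes at most $m$ Wick products $:\!\eta_{is}\eta_{jt}\!:$, with coefficients at most $2|\rho_{ij}|$ in absolute value. The variance of this part is therefore at most
$$C\|R\|_{\rm op}^2\,m\sum_{i<j}\rho_{ij}^2\le C(1+N\tau/T)N\tau=o(N^2(1+\tau)^2).$$

*Order four.* The covariance of two Wick products is the sum, over bijections between their factors, of the products of covariances. A monomial, together with an assignment of new units to its factors, determines at most one monomial that matches it in time. Hence the squared $L^2$ distance between this part and $Q_b(\xi)$ is $\Psi(R)-2\Psi(R^{1/2})+\Psi(I)$, where
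$$\Psi(A)=\sum_{i,j,k,l}\big(\mu_{ijkl}A_{ik}^2A_{jl}^2+\mu'_{ijkl}A_{ik}A_{kj}A_{jl}A_{li}\big).$$
The coefficients are bounded and do not depend on $A$.

Let $\Delta=\|R-I\|_F$. All three matrices satisfy $\|A-I\|_F\le\Delta$, so
$$\sum_{i,k}|A_{ik}^2-I_{ik}|\le\kappa:=2\sqrt N\Delta+\Delta^2.$$
The first part of $\Psi(A)$ thus differs from its value at $I$ by at most $C\kappa(N+\kappa)$. With $|A|=(|A_{ik}|)$, the second part is bounded in absolute value by $C\,\mathrm{tr}|A|^4\le C(N+\Delta^4)$. Since $\Delta^2=2N\tau/T$, both bounds are $o(N^2(1+\tau)^2)$. $\square$

**Lemma 7.** *For $b\ne b'$, the vector $(Q_b(\xi),Q_{b'}(\xi))/N$ converges in distribution to $N_2(0,I)$.*

**Proof.** We use the following result of Nualart and Peccati [20] and Peccati and Tudor [21]. Finitely many orthogonal sequences in the fourth Wiener chaos, with variances tending to one, are jointly asymptotically standard normal if the contractions of orders $1,2,3$ of each kernel with itself tend to zero.

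The variance of $Q_b(\xi)$ is $4m^{-2}\binom m2|\mathcal E|\sim N^2$. Different copies share no monomial, because the lag $(b-U)(g_i-g_j)\ell$ determines $b$. So they are orthogonal.

Up to scale, the kernel is the indicator that four cells $(i,t)$ form a monomial. Its norm is of order $Nm$. One cell belongs to at most $Nm$ monomials, two cells to at most $\max(N,m)$, and three cells to at most one. View the kernel as a matrix with $k$ cells indexing rows and $4-k$ indexing columns. By Schur's test, its operator norm is $O(\max(N,m))$ for $k=1,2,3$. The normalized contractions are therefore $O(1/\min(N,m))$. $\square$

#### 5.2.5. Finale: proof of Theorem 2(i)

Passing to a subsequence, assume $\tau\to\tau_0\in[0,\infty]$. By Lemmas 5 and 6,
$$E\big|S_b/N-\tau I(b=U)-Q_b(\xi)/N\big|=o(1+\tau). \tag{13}$$
The test rejects whenever fewer than $\lfloor\alpha B\rfloor-2$ other copies have $S_b\ge S_U$.

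Suppose $\tau_0<\infty$. Lemma 7 gives $S_U/N\to N(\tau_0,1)$. It also shows that any two of the variables $S_b/N$ with $b\ne U$ are asymptotically independent and standard normal. Fix $z>z_\alpha$. By Chebyshev's inequality, the fraction of these variables exceeding $z$ tends to $1-\Phi(z)<\alpha$ in probability. Hence
$$P(S_U/N>z\ \text{and the test accepts})\to0. \tag{14}$$
So the lower limit of the power is at least $\Phi(\tau_0-z)$. Now let $z\downarrow z_\alpha$.

Suppose $\tau_0=\infty$. By (13), $S_U>N\tau/2$ with probability tending to one. The fraction of other copies above $N\tau/2$ tends to zero in probability. So the power tends to one. $\square$

For Remark 3, note that $o_i(U)=H$. Thus $Q_U(\xi)/N$ differs by $o_P(1)$ from the same sum taken over all pairs, say $Z_*$, which does not involve $(g,U)$. When $\tau_0<\infty$, (14) gives $E[(1-\bar\phi)I(\tau_0+Z_*>z)]\to0$ for $z>z_{(1-\delta)\alpha}$. When $\tau_0=\infty$, we have $E\bar\phi\to1$. This proves the claim made there.

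### 5.3. The proof of Theorem 3(i)

Let $\rho_*=\max_{i<j}|\rho_{ij}|$. A *signal pair* is one with $T\rho_{ij}^2\ge4r\log N$.

#### 5.3.1. Prelude: counting large correlations

**Lemma 8.** *Suppose $\log N=o(T)$ and $\rho_*=O(\lambda)$. Let $\mathcal S$ be a set of $N^{\gamma+o(1)}$ signal pairs. Let $a_1>\sqrt r$ satisfy $\gamma_1:=\gamma-2(a_1-\sqrt r)^2>0$. Then, for each offset $u$, with probability tending to one, at least $N^{\gamma_1-o(1)}$ pairs $e\in\mathcal S$ satisfy $|\tilde\rho_e(u,u)|\ge(a_1-o(1))\lambda$.*

**Proof.** Put $\kappa=a_1-\sqrt r$ and $G_e=\mathrm{sgn}(\rho_e)\{\tilde\rho_e(u,u)-\rho_e\}$. Then $m\,\mathrm{Var}(G_e)\to1$. For distinct pairs $e=(i,j)$ and $e'=(k,l)$,
$$m|\mathrm{Cov}(G_e,G_{e'})|=|\rho_{ik}\rho_{jl}+\rho_{il}\rho_{jk}|\to0.$$
Apply Lemma 2(ii) to $G_e$ and to $G_e+G_{e'}$. Uniformly over the pairs,
$$P(G_e>\kappa\lambda)=N^{-2\kappa^2+o(1)},\qquad P(G_e>\kappa\lambda,\ G_{e'}>\kappa\lambda)\le N^{-4\kappa^2+o(1)} .$$
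Let $Z$ count the pairs in $\mathcal S$ with $G_e>\kappa\lambda$. Then $EZ=N^{\gamma_1+o(1)}$ and $EZ^2\le N^{2\gamma_1+o(1)}$. By the Paley–Zygmund inequality, $P(Z\ge EZ/2)\ge N^{-o(1)}$.

Now let $\xi$ denote the $N\times m$ standard normal array underlying this window. Let $\mathcal B$ be the set of arrays for which $Z\ge EZ/2$ and $\max_i\|\mathbf z_i^u\|\le2$. The second condition fails with probability at most $Ne^{-cm}$, so $P(\xi\in\mathcal B)\ge N^{-o(1)}$. Gaussian concentration [16] gives
$$P(\xi\in\mathcal B)\,P(\mathrm{dist}(\xi,\mathcal B)\ge d)\le e^{-d^2/4}.$$
So, with probability tending to one, $\xi$ is within Frobenius distance $o(\sqrt{\log N})$ of a point of $\mathcal B$.

The rows of $R^{1/2}$ are unit vectors. Such a displacement therefore changes every $\mathbf z_i^u$, and hence every $\tilde\rho_e(u,u)$, by $o(\lambda)$. Since $|\rho_e|\ge(\sqrt r-o(1))\lambda$ on $\mathcal S$, the lemma follows. $\square$

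#### 5.3.2. Finale: proof of Theorem 3(i)

With probability tending to one, $\mathcal E$ contains at least half of the signal pairs and a pair attaining $\rho_*$. Fix such a $g$ and fix $U$.

If $\tau\to\infty$, Theorem 2(i) applies. Passing to subsequences, we may therefore assume that $\tau=O(1)$ and that $\rho_*/\lambda$ has a limit in $[0,\infty]$. By (9) with $x=10\log N$, outside an event of probability $N^{-7}$,
$$|\hat\rho_{ij}(u,v)-\tilde\rho_{ij}(u,v)|\le C\ell^{-1/2}(\rho_*+\lambda)\quad\text{for all }i\ne j\text{ and all }u,v. \tag{15}$$

*Case 1: $\lim\rho_*/\lambda>1$.* By Lemma 2(ii) and a union bound, all $|\tilde\rho_{ij}(u,v)|$ with $u\ne v$ are at most $(1+o_P(1))\lambda$. So (15) gives
$$\max_{b\ne U}L_b\le\lambda+o_P(\rho_*),\qquad L_U\ge\rho_*-o_P(\rho_*).$$
Thus $U$ maximizes $L_b$ with probability tending to one.

*Case 2: $\lim\rho_*/\lambda\le1$.* Then $r\le1$. Put $a=\min(1,2\sqrt r)$. We claim that
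$$\gamma-2(a-\sqrt r)^2>1-a^2. \tag{16}$$
For $r\le1/4$, this says $r>(1-\gamma)/2$, which holds because $r^*(\gamma)\ge(1-\gamma)/2$. For $r>1/4$, it says $\gamma>2(1-\sqrt r)^2$. That is the hypothesis when $\gamma\le1/2$, and it is automatic when $\gamma>1/2$.

By (16), choose $a_1>a$ and $\varepsilon\in(0,1)$ such that $\gamma_1=\gamma-2(a_1-\sqrt r)^2$ satisfies $a^2+\gamma_1>1+3\varepsilon$. Define light and heavy pairs using $q=2/(1-\varepsilon)$. There are $O(N)$ heavy pairs, and all signal pairs are eventually heavy.

By (15) and Lemma 2(ii), uniformly in $1\le k\le\ell$,
$$Ef_k(\hat\rho_{ij}(u,v))\le N^{-2k/\ell+o(1)}\quad\text{for }u\ne v. \tag{17}$$
Uniformity in $k$ follows from monotonicity in the threshold. Under $E_0$, the same bound holds for all $u,v$.

Write $Y_b(f_k)=\Xi_kI(b=U)+\Delta_{bk}$, where
$$\Xi_k=\frac1\ell\sum_{u=0}^{\ell-1}\ \sum_{(i,j)\in\mathcal E\text{ heavy}}f_k\big(\hat\rho_{ij}(H+u,H+u)\big).$$
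The remainder $\Delta_{bk}$ consists of the kernels of light pairs and of the terms of heavy pairs with unequal offsets. Bound the first part by Lemma 4 and Proposition 1, and the second by (17). This gives
$$N^{k/\ell}E|\Delta_{bk}|\le N^{1+(k/\ell)(1-2/q)+o(1)}+N^{1-k/\ell+o(1)}\le N^{1+\varepsilon+o(1)}.$$
Since $B\ell\le\log^2N$, with probability tending to one we have $N^{k/\ell}|\Delta_{bk}|\le N^{1+2\varepsilon}$ for all $b$ and $k$.

Now take $k=\lceil a^2\ell\rceil$. Apply Lemma 8 to $\lceil N^\gamma/2\rceil$ signal pairs in $\mathcal E$. The probability of its conclusion is the same for every offset. By Markov's inequality, the conclusion holds for at least half of the offsets $H,\dots,H+\ell-1$, with probability tending to one.

Since $a_1>a$, (15) then yields $\Xi_k\ge N^{\gamma_1-o(1)}$. Consequently, with probability tending to one,
$$K_U\ge N^{a^2+\gamma_1-o(1)}-N^{1+2\varepsilon}>N^{1+2\varepsilon}\ge\max_{b\ne U}K_b .$$
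On this event the test rejects. $\square$

### 5.4. The proofs of Theorems 2(ii) and 3(ii)

Both proofs compare the null with a mixture of alternatives, following the standard method [15]. We include them because we need the bounds without restrictions on $N/T$. Here $X_j\in\mathbb R^T$ denotes the oracle's data for unit $j$, and the $\xi_j$ are independent $N_T(0,I)$ vectors.

**Proof of Theorem 2(ii).** Fix $\tau_1>\tau_0$ and put $\kappa=2\tau_1/(NT)$. Let $A$ be strictly lower triangular with i.i.d. $N(0,\kappa)$ entries, and generate
$$X_j=\sum_{i<j}A_{ji}X_i+\sqrt{1-(j-1)\kappa}\;\xi_j .$$
Given $A$, the $T$ cross-sections are i.i.d. Gaussian with covariance $\Sigma=(I-A)^{-1}D(I-A')^{-1}$. Here $D$ is diagonal and $\|D-I\|_{\rm op}=O(1/T)$.

Since $\|A\|_{\rm op}=O_P(T^{-1/2})$, both $\Sigma$ and $R$ equal $I+A+A'$ up to $O_P(1/T)$ in operator norm. This error is $O_P(\sqrt N/T)$ in Frobenius norm. Therefore $\tau(R)\to\tau_1$ in probability.

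After averaging over $A$, the law of $X_j$ given $X_1,\dots,X_{j-1}$ is $N_T(0,I+\Gamma_j)$, where
$$\Gamma_j=\kappa\sum_{i<j}\Theta_i,\qquad\Theta_i=X_iX_i'-I .$$
Under the null, $E\|\Theta_1\|_F^2=T(T+1)$, $\mathrm{Var}\|\Theta_1\|_F^2=O(T^3)$ and $E(\mathrm{tr}\,\Theta_1\Theta_2)^2=2T(T+1)$. So $\|\Gamma_j\|_F^2$ has mean $\kappa^2(j-1)T(T+1)$ and standard deviation $O(\kappa^2(N^{1/2}T^{3/2}+NT))$. It follows that
$$\tfrac12\sum_j\|\Gamma_j\|_F^2\to\tau_1^2\quad\text{in probability}.$$
By Doob's inequality, also $\max_j\|\Gamma_j\|_F=O_P(N^{-1/2})$.

The $j$th term of the log-likelihood ratio is
$$-\tfrac12\log\det(I+\Gamma_j)+\tfrac12X_j'\Gamma_j(I+\Gamma_j)^{-1}X_j .$$
Stop the sum at the first $j$ with $\|\Gamma_j\|_F>N^{-1/4}$; such a $j$ exists with probability $o(1)$. Before that time, the conditional mean of this term is $-\frac14\|\Gamma_j\|_F^2(1+o(1))$. Its conditional variance is $\frac12\|\Gamma_j\|_F^2(1+o(1))$, and its conditional fourth central moment is $O(\|\Gamma_j\|_F^4)$.

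By the martingale central limit theorem, the log-likelihood ratio converges under the null to $N(-\tau_1^2/2,\tau_1^2)$. The Neyman–Pearson lemma and Le Cam's third lemma bound the power against the mixture by $\Phi(\tau_1-z_\alpha)+o(1)$. The prior gives mass $1-o(1)$ to $\{\tau(R)\ge\tau_0\}$. Letting $\tau_1\downarrow\tau_0$ finishes the proof. $\square$

**Proof of Theorem 3(ii).** Since $r^*$ is continuous and $\mathcal R(\gamma,r)$ shrinks as $\gamma$ grows, we may assume $\gamma>0$. Put $N_1=\lfloor N/2\rfloor$, $\pi=4N^{\gamma-1}$ and $\rho^2=4r(\log N)/T$.

Let $X_i=\xi_i$ for $i\le N_1$. Independently for each $j>N_1$, with probability $\pi$ choose $i\le N_1$ uniformly and set $X_j=\rho X_i+\sqrt{1-\rho^2}\,\xi_j$. Otherwise set $X_j=\xi_j$. The resulting correlation matrix belongs to $\mathcal R(\gamma,r)$ with probability tending to one.

Let $\Lambda(X_i,X_j)$ be the likelihood ratio of correlation $\rho$ against independence. Given the first $N_1$ units, the other units are i.i.d. Each has likelihood ratio
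$$1+\pi(\bar\Lambda-1),\qquad\bar\Lambda=\frac1{N_1}\sum_{i\le N_1}\Lambda(X_i,X_j).$$
Under the null and given $X_j$, the terms of $\bar\Lambda$ are i.i.d. with mean one. For $0<\theta\le1$, a Gaussian integral gives
$$E_0\Lambda^{1+\theta}=(1-\rho^2)^{-\theta T/2}(1-\theta^2\rho^2)^{-T/2}=N^{2r\theta(1+\theta)+o(1)} .$$

We use $(\sqrt{1+x}-1)^2\le|x|^{1+\theta}$ for $x\ge-1$. We also use the von Bahr–Esseen inequality [1], which states that $E|\sum V_i|^{1+\theta}\le2\sum E|V_i|^{1+\theta}$ for independent centered $V_i$. The squared Hellinger distance between the null and the mixture is then at most
$$N\pi^{1+\theta}E_0|\bar\Lambda-1|^{1+\theta}\le CN^{1-\theta}\pi^{1+\theta}E_0\Lambda^{1+\theta}=N^{\gamma(1+\theta)-2\theta+2r\theta(1+\theta)+o(1)} .$$

For $\gamma>1/2$, take $\theta=1$; the exponent is $2\gamma-2+4r<0$. For $\gamma\le1/2$, put $s=\sqrt{\gamma/2}$ and take $\theta=s/(1-s)$; the exponent is $2s\{r/(1-s)^2-1\}<0$. So the total variation distance tends to zero, and the result follows. $\square$
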